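\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{\bf Stability beyond Isotropy of Bouncing Cosmology for Entropy Corrected Models in Ho\v{r}ava-Lifshitz Gravity and Fractal Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modified Friedmann equations of Ho\v{r}ava-Lifshitz gravity and of the fractal universe are considered for an arbitrary analytic horizon entropy. Exact criteria are given for a bounce obeying the null energy condition and for a stable center. A projectable action reproducing these equations is constructed, and the closed oscillating solutions are tested beyond isotropy. For almost all couplings in an explicit range, two results are proved. In the nonlinear Bianchi IX dynamics, every axisymmetric solution starting near the center stays near it forever, and a fraction of the triaxial solutions tending to one bounce forever. In the linearized theory without symmetry, the cycles are stable against all harmonics at once, except for a set of amplitudes whose measure is exponentially small near the center. This exceptional set is dense under a mild condition, so it cannot be removed. Explicit examples with logarithmic corrected entropy are presented.
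\end{abstract}

\tableofcontents

\section{Introduction}

An oscillating universe has no initial singularity, provided that small perturbations do not destroy its cycles. Oscillating Friedmann-Robertson-Walker (FRW) solutions have been classified in Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava,WW,MMK}. They also follow from corrections to the entropy-area law \cite{CCH,Sal}. Bandyopadhyay and Debnath \cite{BD} combined logarithmic and power law corrections with HL gravity and with the fractal universe \cite{Cal}. For selected parameters they plotted centers in the $(a,H)$ plane, and bounces respecting the null energy condition (NEC). Their stability analysis is confined to the FRW equations. Further non-singular models have appeared recently \cite{DPS,BM,Das}.

Less is known beyond isotropy. Oscillating Bianchi IX universes in HL gravity have been explored by numerical and dynamical systems methods \cite{MMK2,MS}. Misonoh, Fukushima and Miyashita \cite{MFM} found the conditions for the absence of ghosts and tachyons in the projectable theory. Such sign conditions do not exclude parametric resonance, which is a serious threat to a periodic universe \cite{Bag,MV}. The closest earlier work is that of Graham, Horn, Rajendran and Torroba \cite{GHRT}. For an oscillating solution of General Relativity, they argued that the parameters avoiding all resonances have nearly full measure, while the resonant ones are dense. They used first order estimates of the band widths of single Hill equations, and removed the dipole and Bianchi IX modes by orbifolding. They proposed a nonlinear Kolmogorov-Arnold-Moser (KAM) analysis and left it open.

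Here we carry out a KAM analysis in the Bianchi IX sector of the entropy corrected models (Theorem \ref{T1}). We also prove the picture of \cite{GHRT} for these models, for the coupled system of gravity and fluid on the whole three-sphere (Theorem \ref{T2}). The entropy is arbitrary, and no twist condition is assumed.

In section 2 we collect the modified equations, and in section 3 we analyze their isotropic solutions. Section 4 contains the action and the perturbation equations. Anisotropic perturbations are treated in section 5 and inhomogeneous ones in section 6. Examples are given in section 7, and section 8 concludes.

\section{Modified Equations for an Arbitrary Entropy}

Put $z=k/a^2$, $Y=H^2$ and $X=Y+z$, so that the apparent horizon has area $A=4\pi/X$. For an entropy $S(A)$, the Clausius relation replaces $X$ in the Friedmann equation by a function $F(X)$ with $F'(X)=4G\,S'(4\pi/X)$ \cite{CCH}. The logarithmic and power law corrections give
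\begin{equation}
F=X+\frac{\alpha'}{2}X^2-\frac{\beta'}{3}X^3,\qquad F=X-r_c^{\,\epsilon-2}X^{\epsilon/2}.
\end{equation}
We allow any real analytic $F$. The matter is a fluid with $p=\gamma\rho$, $0\le\gamma\le1$, and we write $s=\frac32(1+\gamma)$.

\subsection{Ho\v{r}ava-Lifshitz Gravity}

With $G_c=2G/(3\lambda-1)$ and $\nu,\Lambda>0$, the first field equation of \cite{BD} reads
\begin{equation}\label{HL}
\E(Y,z):=F(Y+z)-z-\frac{\nu}{2\Lambda}(z-\Lambda)^2=\frac{8\pi G_c}{3}\rho .
\end{equation}
For $k=\pm1$, the continuity equation turns it into
\begin{equation}\label{con}
\E(H^2,z)=M|z|^s,\qquad M=\text{constant}.
\end{equation}

\subsection{Fractal Universe}

Take the fractal function $v=v_0a^{\ell}$ and the fractal parameter $\omega_f$. For a barotropic fluid and $\ell\neq0$, the three equations of \cite{BD} overdetermine $a$ and $\rho$. We keep the first field equation and the continuity equation, which gives $\rho\propto a^{-(3+\ell)(1+\gamma)}$. We again obtain (\ref{con}), now with
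\begin{equation}\label{fr}
\E=|z|^{-\ell(1+\gamma)/2}\Big[F(Y+z)+\ell Y-\frac{\omega_f}{3}\ell^2v_0^2|z|^{-\ell}Y-\frac{\Lambda}{3}\Big].
\end{equation}

The general results below use only (\ref{con}) and the analyticity of $\E$. We work in the region $\E_Y>0$, where subscripts denote partial derivatives. In (\ref{HL}), this means that the entropy increases with the area.

\section{Dynamical System and Stability Analysis for the Isotropic Models}

Differentiating (\ref{con}), we get
\begin{equation}\label{ds}
\dot z=-2Hz,\qquad \dot H=\frac{z\E_z-s\E}{\E_Y}.
\end{equation}
In HL gravity the last equation is the second field equation of \cite{BD}. The system has the first integral $\mathcal M=|z|^{-s}\E(H^2,z)$. Define
\begin{equation}
\mu(z)=|z|^{-s}\E(0,z),\qquad Q(z)=z\E_z(0,z)-s\E(0,z)=|z|^sz\mu'(z).
\end{equation}

\begin{proposition}\label{P1}
Let $k=\pm1$. A point with $H=0$ is a bounce with $\ddot a>0$ and $\rho+p>0$ if and only if $Q>0$ and $\mu>0$. It is a center of the nonlinear system (\ref{ds}) if and only if it is a strict local minimum of $\mu$.
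\end{proposition}

\begin{proof}
At $H=0$ we have $\ddot a/a=Q/\E_Y$, and $\rho$ has the sign of $\mu$. Also $\mathcal M=\mu+|z|^{-s}\E_YH^2+O(H^4)$. Near a strict minimum of $\mu$ the level curves are closed and contain no critical point, so they are periodic orbits. Conversely, small periodic orbits around the point have $Q>0$ on the side of larger $|z|$ and $Q<0$ on the other side. Since $Q$ is analytic, these signs hold throughout one-sided neighborhoods, and $\mu$ has a strict minimum.
\end{proof}

We call a center $z_*$ \emph{regular} if $k=1$, $\mu(z_*)>0$ and $Q'(z_*)>0$. Small oscillations about it have frequency $\Omega$, with $\Omega^2=2z_*Q'(z_*)/\E_Y$. At a regular center $\E_z=s\E/z>0$. The closed case is the natural one, since only then does a turning point have an apparent horizon of finite area.

\subsection{Logarithmic Corrected Model}

In HL gravity,
\begin{equation}\label{Q}
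Q=-(3-s)\frac{\beta'}{3}z^3+\frac{2-s}{2}\Big(\alpha'-\frac{\nu}{\Lambda}\Big)z^2-(s-1)\nu z+\frac{s\nu\Lambda}{2}.
\end{equation}
For radiation, $Q=-\frac13\beta'z^3-\nu z+\nu\Lambda$. This has a positive root with $Q'>0$ exactly when
\begin{equation}\label{window}
-\frac{4\nu}{9\Lambda^2}<\beta'<0 .
\end{equation}
If also $\alpha'\ge\nu/\Lambda$, then $\E_Y$ and $\E_z$ are positive there, and the root is a regular center. For the values in Fig.~1 of \cite{BD}, we find $Q=1-z-z^3/3>0$ for all $z<0$, so the field equations have no critical point in that case.

In the closed fractal universe, $\mu=z^{-(3+\ell)(1+\gamma)/2}\,[F(z)-\Lambda/3]$, and its critical points are again the roots of a cubic.

\subsection{Power Law Corrected Model}

In closed HL gravity,
\[
\E(0,z)=-r_c^{\,\epsilon-2}z^{\epsilon/2}-\frac{\nu}{2\Lambda}(z-\Lambda)^2<0 .
\]
Hence this model has neither a bounce nor a center with $\rho\ge0$, for any $\epsilon$. The closed solutions of this type in \cite{BD} require negative density.

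\section{Action and Perturbation Equations}

\subsection{Action for the Entropy Corrected Models}

The thermodynamic equations say nothing about perturbations, so an action has to be supplied. We keep the projectable lapse $N(t)$. Let $K$ and $\Sigma_{ij}$ be the trace and the traceless part of the extrinsic curvature. Let $R$, $\hat R_{ij}$ and $C_{ij}$ be the scalar curvature, traceless Ricci tensor and Cotton tensor of the slices. We take
\begin{equation}\label{act}
\mathcal I=\frac1{16\pi G}\int dt\,d^3x\,N\sqrt g\,\big[\Sigma_{ij}\Sigma^{ij}+\Phi(K,R)-V+P(w)\big],
\end{equation}
\begin{equation}
V=g_1\hat R_{ij}\hat R^{ij}+g_2C_{ij}C^{ij}+g_3\nabla_iR\nabla^iR .
\end{equation}
With $D_0=\lambda-\frac13>0$, $H=K/3$ and $z=R/6$, we define
\begin{equation}\label{Phi}
\Phi=9D_0\Big[\E(0,z)-H\int_0^H\frac{\E(h^2,z)-\E(0,z)}{h^2}\,dh\Big].
\end{equation}
This is the only function even in $K$ with $\Phi-K\Phi_K=9D_0\E$. Differentiating this relation gives
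\begin{equation}
\Phi_{KK}=-2D,\qquad D:=D_0\E_Y .
\end{equation}
Functions of $K$ and of $R$ have been used to build bounces in mimetic gravity \cite{LLNW,Russ}, and (\ref{Phi}) adapts that idea. For (\ref{HL}) with $F(X)=X$, the kinetic term is the usual $K_{ij}K^{ij}-\lambda K^2$. For the logarithmic entropy in HL gravity, $\Phi$ is a polynomial.

For $\gamma>0$ the fluid is irrotational, with
\[
P=w^{1+1/\gamma}=16\pi Gp,\qquad w^2=N^{-2}(\dot\phi-N^i\partial_i\phi)^2-g^{ij}\partial_i\phi\,\partial_j\phi .
\]
For $\gamma=0$ we replace $\int d^3x\sqrt g\,P$ by a negative constant. This describes dust at rest in the foliation \cite{Muk}.

On FRW metrics, $V$ and its first variation vanish. Varying $\phi$ gives $a^3P'=\text{constant}$. Varying $N$ gives $9D_0\E=16\pi G\rho$, which is (\ref{con}). Varying $a$ gives
\begin{equation}\label{bg}
\Phi+P-K\Phi_K-\dot\Phi_K-\tfrac23R\Phi_R=0,
\end{equation}
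which is (\ref{ds}). Thus every $\lambda>1/3$ and all $g_1,g_2,g_3$ lead to the same isotropic solutions. For (\ref{fr}), the action is an HL-type theory with the scale factors of the fractal model. It is not the action of \cite{Cal}.

\subsection{Perturbation Equations}

From now on $k=1$. We set $N=1$ and expand in harmonics of the unit three-sphere with metric $\bar g_{ij}$, writing $q=n^2-1$. The scalar harmonic $n=1$ is the system (\ref{ds}).

\emph{Vector modes.} The vector part of the metric can be gauged away. The remaining action is the integral of $\Sigma_{ij}\Sigma^{ij}$. It forces the shift to be a Killing field, which is pure gauge.

\emph{Tensor modes} ($n\ge3$). Write $g_{ij}=a^2(e^h)_{ij}$ with $h$ transverse and traceless. Then $\sqrt g$ and $K$ are unperturbed, and $\delta\hat R^i{}_j=\frac12qz\,h^i{}_j$. The second order part of $R$ integrates to $-\frac14qzh^2$, and the squared curl has eigenvalue $n^2z$. Hence
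\begin{equation}\label{ten}
L=\frac{a^3}{4}\big(\dot h^2-\omega_n^2h^2\big),\qquad \omega_n^2=\Phi_Rqz+g_1q^2z^2+g_2q^2(q+1)z^3 .
\end{equation}

\emph{Scalar modes} ($n\ge2$). Take $g_{ij}=a^2e^{2\zeta}\bar g_{ij}$, $N^i=\bar g^{ij}\partial_jB$ and $\delta\phi=\chi$. To first order,
\[
\delta K=3\dot\zeta+qB,\qquad \delta R=4(q-3)z\zeta .
\]
The tensors $-\Sigma^i{}_j$ and $-\hat R_{ij}$ are the traceless Hessians of $B$ and $\zeta$. The square of the traceless Hessian of a unit harmonic integrates to $\frac23q(q-3)$.

We expand $\Phi$ about the background. Its linear terms are evaluated with the exact identities
\[
\int\!\sqrt g\,K=\frac{d}{dt}\int\!\sqrt g,\qquad \int\!\sqrt g\,R=a\int\! \sqrt{\bar g}\,e^\zeta\big(6+2|\bar\nabla\zeta|^2\big).
\]
By (\ref{bg}), these terms together with the background values of $\Phi$ and $P$ contribute $2a\Phi_R(q-3)\zeta^2$. Since $a^3P'$ is constant, the term $\sqrt g\,P'(\dot\chi-N^i\partial_i\chi)$ integrates by parts to $-a^3P'\chi\,\delta K$. We obtain
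\begin{equation}\label{sc}
\frac{L}{a^3}=\kappa(\delta K-3\dot\zeta)^2-D\,\delta K^2+J\,\delta K-U\zeta^2+\frac{P''}{2}\dot\chi^2-\frac{P'qz}{2w}\chi^2,
\end{equation}
where
\[
\kappa=\frac{2(q-3)}{3q},\qquad J=4(q-3)z\Phi_{KR}\,\zeta-P'\chi,
\]
\[
U=16g_3q(q-3)^2z^3+\tfrac23g_1q(q-3)z^2-8\Phi_{RR}(q-3)^2z^2-2\Phi_R(q-3)z .
\]
For dust, $\chi$ is absent. The variable $\delta K$ is auxiliary. Eliminating it replaces the first three terms of (\ref{sc}) by
\begin{equation}\label{elim}
9\kappa\dot\zeta^2+\frac{(J-6\kappa\dot\zeta)^2}{4(D-\kappa)} .
\end{equation}
The coefficient of $\dot\zeta^2$ is $9\kappa D/(D-\kappa)$, which is positive for all $n\ge3$ if $D>2/3$. For $\E_Y=1$ it agrees, up to normalization, with that of \cite{MFM}. For $n\ge3$ the Hamiltonian is
\begin{equation}\label{ham}
\frac{p_\zeta^2}{36\kappa a^3}-\frac{(p_\zeta-3a^3J)^2}{36Da^3}+a^3U\zeta^2+\frac{p_\chi^2}{2a^3P''}+\frac{aP'q}{2w}\chi^2 .
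\end{equation}
For the dipole $n=2$ we have $\kappa=U=0$. Then $\zeta$ is pure gauge, but $\chi$ is physical.

\section{Stability Analysis for Anisotropic Perturbations}

We first study the full nonlinear equations for diagonal Bianchi IX metrics. Let $b=b_++ib_-$ be Misner's anisotropy, so that $K=3H$ and $\Sigma_{ij}\Sigma^{ij}=6|\dot b|^2$. Since $\Phi_{KK}\ne0$, the gravitational Lagrangian has an analytic Legendre transform $\mathcal H_g(a,p_a,b,p_b)$ near a regular center. The constraint is $\mathcal H_g+9D_0Ma^{-3\gamma}=0$.

Choose the lapse $N=a^{3\gamma}$. The solutions for all values of $M$ are then the orbits of one Hamiltonian $\mathcal H=a^{3\gamma}\mathcal H_g$, with three degrees of freedom. A small anisotropy is a tensor harmonic with $n=3$ and $h^2=24|b|^2$, so
\begin{equation}\label{H9}
\mathcal H=-9D_0\mathcal M+a^{3\gamma}\Big(\frac{|p_b|^2}{24a^3}+6a^3\omega_3^2|b|^2\Big)+O(|b|^3),
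\end{equation}
\begin{equation}\label{om3}
a^6\omega_3^2=8a^4\Phi_R+64g_1a^2+576g_2 .
\end{equation}
Let $\omega$ be the value of $\omega_3$ at the center. The energy (\ref{H9}) is indefinite there, so it does not give stability by itself. The two anisotropy modes are also in exact resonance with each other.

\begin{theorem}\label{T1}
Let $z_*$ be a regular center. For almost every $(g_1,g_2)$ in the half-plane $\omega^2>0$, the following hold. Here $B_r$ is the ball of radius $r$ about the center in the six-dimensional phase space.
\begin{enumerate}
\item[(a)] The center is Lyapunov stable, for all past and future time, among axisymmetric Bianchi IX solutions.
\item[(b)] The fraction of data in $B_r$ whose solutions are quasi-periodic, stay in $B_{Cr}$ and bounce infinitely often tends to one as $r\to0$.
\item[(c)] For every $j$ and all small $r$, every solution starting in $B_r$ stays in $B_{Cr}$ for $|t|\le c_jr^{-j}$.
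\end{enumerate}
The solutions in (a) and (b) have bounded curvature and positive density, and are causally geodesically complete.
\end{theorem}

\begin{proof}
\emph{Normal form.} Divide $\mathcal H$ by $a_*^{3\gamma}$. There are complex canonical coordinates $u_0,u_\pm$, with actions $I_j=|u_j|^2$, such that
\[
\delta a\propto u_0+\bar u_0,\qquad b\propto u_++\bar u_-,\qquad p_b\propto -i(u_+-\bar u_-),
\]
and the quadratic part of $\mathcal H$ is $\mathcal H_2=-\Omega I_0+\omega(I_++I_-)$. Permutations of the three axes leave $\mathcal H$ invariant. They are generated by $u_\pm\mapsto e^{\pm2\pi i/3}u_\pm$ and $u_+\leftrightarrow u_-$.

For almost all couplings $\omega/\Omega$ is irrational. To any finite order, a symmetric Birkhoff transformation then removes all monomials except those of the form
\[
I_0^{\,j}\,u_+^{l}\bar u_+^{l'}u_-^{m}\bar u_-^{m'},\qquad l+m=l'+m' .
\]
These commute with $I_0$ and with $I_++I_-$. If the remainder has order $j+2$, both quantities change at a rate $O(r^{j+2})$. This proves (c).

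Invariance under the rotation requires $l-l'\equiv0 \pmod 3$. Below degree six this forces $l=l'$ and $m=m'$. Hence
\begin{equation}
\mathcal H=\text{constant}+\mathcal H_2+N_4(I_0,I_+,I_-)+O(|u|^5),
\end{equation}
where $N_4$ is a quadratic form.

\emph{Twist.} We show that $N_4$ is non-degenerate by locating a pole in its dependence on the couplings. It is the action-dependent part of $\mathcal H_4+\frac12\{\mathcal H_3,\Gamma\}$, where $\Gamma$ is the generator that removes the cubic part $\mathcal H_3$. The invariant cubic monomials give the divisors $\Omega$, $3\Omega$, $\omega$, $3\omega$ and $2\omega\pm\Omega$. Only $2\omega-\Omega$ can vanish, and it belongs only to $f=u_0u_+u_-$ and $\bar f$. So $(2\omega-\Omega)N_4$ extends analytically to the whole half-plane $\omega^2>0$. Let $c_f$ be the coefficient of $f$ in $\mathcal H_3$. Computing $\{f,\bar f\}$, we find on the line $2\omega=\Omega$ that
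\begin{equation}\label{res}
(2\omega-\Omega)N_4=\pm|c_f|^2\,(I_+I_-+I_0I_++I_0I_-).
\end{equation}

The coefficients of $|b|^2$ and $|p_b|^2$ in (\ref{H9}) are even in $p_a$. The product $u_+u_-$ enters $|b|^2$ and $|p_b|^2$ with opposite signs. Therefore $c_f$ is a nonzero multiple of the difference between the logarithmic $a$-derivatives of the two coefficients, and so of
\[
\partial_a(a^6\omega_3^2)=\partial_a(8a^4\Phi_R)+128g_1a .
\]
This vanishes for only one value of $g_1$, while the line $2\omega=\Omega$ contains points with every $g_1$.

The Hessian of $I_+I_-+I_0I_++I_0I_-$ has determinant $2$. At $(I_0,I_+,I_-)=(\omega,\Omega/2,\Omega/2)$ with $2\omega=\Omega$, its value is $3\Omega^2/4$. A nonzero analytic function vanishes only on a null set. Thus, for almost all couplings,
\begin{equation}\label{twist}
\det\frac{\partial^2N_4}{\partial I^2}\ne0,\qquad N_4(\omega,\Omega/2,\Omega/2)\ne0 .
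\end{equation}

\emph{Proof of (a).} The axisymmetric solutions form the invariant subspace $u_+=u_-$, with action $I=2I_+$. The Arnold-Moser theorem \cite{MHO} states that the equilibrium of an analytic Hamiltonian $-\Omega I_0+\omega I+N_4(I_0,I)+O(|u|^5)$ is Lyapunov stable if $N_4\ne0$ at $(I_0,I)=(\omega,\Omega)$. This is the second condition in (\ref{twist}).

\emph{Proof of (b).} Replace $u$ by $ru$ and rescale time. The Hamiltonian becomes $r^{-2}\mathcal H_2+N_4+O(r)$. Restrict the actions to a fixed compact region in which all three are positive.

We use the KAM theorem in the following form \cite{Pos,BC}. If an integrable Hamiltonian has a non-degenerate Hessian, then after an analytic perturbation of size $\eta$, invariant tori fill all but $O(\sqrt\eta)$ of the measure. The constants depend on the domain of analyticity and on the Hessian, and not on the linear part.

So the large linear term $r^{-2}\mathcal H_2$ does no harm, and the tori fill all but $O(\sqrt r)$ of the region. The region can be chosen to contain as large a fraction of the ball as we wish. On these tori $|u_0|$ is bounded below and its phase advances monotonically. Hence $p_a$, and with it $H$, changes sign infinitely often.

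Finally, on all these solutions $M$ is close to $\mu(z_*)>0$, and $\ln a$, $b$ and their derivatives are bounded. Along a geodesic, the Killing symmetries keep the length of the spatial momentum constant in the round metric. So the derivative of $t$ with respect to the affine parameter is bounded, and causal geodesics are complete.
\end{proof}

\section{Stability Analysis for Inhomogeneous Perturbations}

Label the cycles around a regular center by their amplitude $\xi$, with the bounce at $z=z_*(1+\xi)$. Fix any interval $[0,\xi_1]$ of such cycles, and let $T(\xi)$ be the period. We impose three conditions.
\begin{enumerate}
\item[(H1)] $D>2/3$ on these cycles.
\item[(H2)] $g_1,g_2,g_3>0$, and $128g_3z^2>D_0\big(2z\E_{zz}+\frac35\E_z\big)$ at the center.
\item[(H3)] If $\gamma>0$, then at the center $\omega_d^2:=3\gamma z(1-\E_z/\E_Y)>0$ and $2\omega_d/\Omega\notin\mathbb Z$.
\end{enumerate}
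The first two can be met for any background by taking $\lambda$ and $g_3$ large. In HL gravity, $\E_Y-\E_z=1-\nu+\nu z/\Lambda$ for every entropy. So $\omega_d^2>0$ holds automatically when $\nu\le1$.

For each harmonic, let $x_n$ be the vector of rescaled canonical variables. For tensors it is $(n^{3/2}h,\,n^{-3/2}p_h)$, and for scalars it is $(n^{3/2}\zeta,\,n^{-3/2}p_\zeta,\,n^{1/2}\chi,\,n^{-1/2}p_\chi)$. We call a cycle \emph{uniformly stable} if
\[
|x_n(t)|\le C|x_n(0)|\qquad\text{for all }t\in\mathbb R\text{ and all }n\ge2,
\]
with one constant $C$. Every Sobolev norm $\sum n^{2j}|x_n|^2$ then stays bounded for all time.

\begin{theorem}\label{T2}
Assume (H1) and (H3). For almost every $(g_1,g_2,g_3)$ satisfying (H2), the following hold.
\begin{enumerate}
\item[(a)] For almost every $\xi\in[0,\xi_1]$, at most finitely many harmonics have unbounded solutions.
\item[(b)] For small $\xi_0$, the amplitudes $\xi\le\xi_0$ that are not uniformly stable have measure at most $C\exp(-\xi_0^{-1/14})$.
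\item[(c)] If $\oint dt/a^3$ is not constant in $\xi$, then an open dense set of amplitudes has an exponentially growing tensor harmonic.
\end{enumerate}
\end{theorem}

The proof occupies the next four subsections. Positive constants $c$ and $C$ may change from line to line, but never depend on $n$.

\subsection{Frequencies at the Center}

At the center,
\[
\Phi_{KR}=0,\qquad \Phi_R=\tfrac32D_0\E_z>0,\qquad \Phi_{RR}=\tfrac14D_0\E_{zz},\qquad wP'=6D_0z\E_z .
\]
So $\omega_n^2>0$, and (H2) gives $U>0$ for all $q\ge8$. By (\ref{elim}), the scalar Lagrangian is
\[
\frac{L}{a^3}=\mathsf A\dot\zeta^2+2\mathsf C\chi\dot\zeta-U\zeta^2+\mathsf B\dot\chi^2-W\chi^2,
\]
where
\[
\mathsf A=\frac{9\kappa D}{D-\kappa},\quad \mathsf B=\frac{P''}{2},\quad \mathsf C=\frac{3\kappa P'}{2(D-\kappa)},\quad W=\frac{P'z}{2w}\Big(q-\frac{3D_0\E_z}{D-\kappa}\Big).
\]
We have $q(D-\kappa)=q(D-\frac23)+2\ge3D>3D_0\E_z$, so $W>0$. The dipole has frequency $\omega_d$.

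For $n\ge3$ put $\omega_\zeta^2=U/\mathsf A$, $\omega_\chi^2=W/\mathsf B$ and $\omega_c^2=\mathsf C^2/(\mathsf{AB})$. The frequencies $\omega_\zeta,\omega_\chi,\omega_c$ are of order $n^3$, $n$ and $1$. The squared normal frequencies are the roots $y$ of $(\omega_\zeta^2-y)(\omega_\chi^2-y)=\omega_c^2y$. Hence the normal frequencies $\omega_\pm$ are real, and
\begin{equation}\label{pm}
\omega_+\pm\omega_-=\sqrt{(\omega_\zeta\pm\omega_\chi)^2+\omega_c^2}.
\end{equation}
For dust there is only the frequency $\omega_\zeta$.

\begin{lemma}\label{L1}
For almost all couplings satisfying (H2), each of $2\omega_n$, $2\omega_\pm$ and $\omega_+\pm\omega_-$ (for dust, $2\omega_n$ and $2\omega_\zeta$) is at distance at least $cn^{-10}$ from $\Omega\mathbb Z$, for all $n\ge3$.
\end{lemma}

\begin{proof}
Vary $g_2$ for tensors, or $g_3$ for scalars, in a compact interval. The derivatives of $\omega_n$ and $\omega_\zeta$ are of order $n^3$. From (\ref{pm}),
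\[
\frac{\partial\omega_-}{\partial\omega_\zeta}=\frac12\int_{\omega_\zeta-\omega_\chi}^{\omega_\zeta+\omega_\chi}\frac{\omega_c^2\,dy}{(y^2+\omega_c^2)^{3/2}}\ge cn^{-8}.
\]
So for large $n$ each listed quantity increases with derivative at least $cn^{-5}$, and its range has length $O(n^3)$. It comes within $n^{-10}$ of $\Omega\mathbb Z$ on a set of measure $O(n^{3+5-10})$. This is summable, and the Borel-Cantelli lemma applies. For each fixed $n$, the quantities are non-constant analytic functions, so exact resonance occurs only on a null set.
\end{proof}

\subsection{High Harmonics}

Use the time $\vartheta=2\pi t/T(\xi)$. The period and the cycles are analytic in $\xi$, including at $\xi=0$, as one sees in polar coordinates about the center. So the background extends holomorphically to a strip $|\mathrm{Im}\,\vartheta|<d$ and a complex neighborhood $\mathcal U$ of $[0,\xi_1]$. The next lemma combines Neishtadt's iteration \cite{Nei} with Krein's argument \cite{YS}.

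\begin{lemma}\label{L2}
Let $x'=\mathcal A(\vartheta,\xi)x$ be a $2\pi$-periodic system of dimension two or four. Let it be holomorphic on this domain, and real Hamiltonian for real arguments. Suppose that
\[
\mathcal P^{-1}\mathcal A\mathcal P=i\Theta=i\,\mathrm{diag}(\Theta_j),
\]
where $\mathcal P$ is holomorphic and periodic with $\|\mathcal P^{\pm1}\|\le C_0$. Suppose also that the $\Theta_j$ are real for real arguments, and that $|\Theta_j-\Theta_l|\ge\varrho$ for $j\ne l$.

For large $\varrho$ there are holomorphic functions $\theta_j(\xi)=\int_0^{2\pi}\Theta_j\,d\vartheta+O(1)$ with the following property. If $\xi$ is real and
\begin{equation}\label{sep}
\mathrm{dist}(\theta_j-\theta_l,2\pi\mathbb Z)\ge e^{-c\varrho}\qquad(j\ne l),
\end{equation}
then $|x(\vartheta)|\le C|x(0)|$ for all real $\vartheta$. All constants depend only on $C_0$ and $d$. The $O(1)$ term vanishes at any $\xi$ where $\mathcal P$ is independent of $\vartheta$.
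\end{lemma}

\begin{proof}
With $x=\mathcal Py$ we have $y'=(i\Theta+\mathcal R)y$. Here $\mathcal R=-\mathcal P^{-1}\mathcal P'$ is bounded on the strip of half the width.

Move the diagonal of $\mathcal R$ into $i\Theta$. Then replace $y$ by $(1+Z)y$, where $Z_{jj}=0$ and $Z_{jl}=i\mathcal R_{jl}/(\Theta_j-\Theta_l)$. The new remainder is $(1+Z)^{-1}(\mathcal RZ-Z')$. Narrow the strip by $C_1/\varrho$. By Cauchy's estimate, the new remainder is at most $C(\varrho^{-1}+C_1^{-1})\|\mathcal R\|$. This is at most $\|\mathcal R\|/2$ when $C_1$ and $\varrho$ are large.

We repeat this step $\lfloor d\varrho/4C_1\rfloor$ times. The diagonal changes by $O(1)$ in total, so its gaps stay above $\varrho/2$. The full transformation is $\mathcal P(1+O(1/\varrho))$, and the final remainder is $O(e^{-2c\varrho})$. Define $\theta_j$ by integrating the final $\Theta_j$ over a period.

For real arguments $\mathrm{Im}\,\Theta_j=O(1)$, so the evolution over one period is bounded. The monodromy matrix is $\mathrm{diag}(e^{i\theta_j})+O(e^{-2c\varrho})$. Under (\ref{sep}), it has eigenvectors within $O(e^{-c\varrho})$ of the coordinate vectors.

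Let $\mathcal J$ be the symplectic matrix. The Hermitian form $ix^\dagger\mathcal Jx$ is conserved. Eigenvectors of $\mathcal A$ with distinct imaginary eigenvalues are orthogonal for this form. So $i\mathcal P^\dagger\mathcal J\mathcal P$ is diagonal, and its entries are bounded away from zero because $\mathcal P^{-1}$ is bounded. The form is therefore nonzero on each eigenvector of the monodromy, which forces each multiplier to have modulus one. All powers of the monodromy are thus uniformly bounded.
\end{proof}

We now verify the hypotheses for large $n$. Put $\delta=1/n$ and write $x_n=(x_1,y_1,x_2,y_2)$. Divided by $n^3$, the Hamiltonian (\ref{ham}) has the following three parts:
\begin{align*}
\text{fast:}\quad&\frac{1}{36a^3}\Big(\frac32-\frac1D\Big)y_1^2+\frac{16g_3}{a^3}x_1^2+O(\delta),\\
\text{slow:}\quad&\delta^2\Big(\frac{y_2^2}{2a^3P''}+\frac{aP'}{2w}x_2^2\Big)+O(\delta^4),\\
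\text{mixed:}\quad&O(\delta^2).
\end{align*}
The four displayed coefficients are positive on the real domain. Thus
\[
n^{-3}\mathcal A=\begin{pmatrix}\mathcal A_f+O(\delta)&O(\delta^2)\\ O(\delta^2)&\delta^2\mathcal A_s+O(\delta^4)\end{pmatrix},
\]
where $\mathcal A_f$ and $\mathcal A_s$ are the matrices of two oscillators.

Since $\mathcal A_f$ is invertible, the contraction principle gives invariant subspaces that are graphs of size $O(\delta^2)$ over the two coordinate planes. On them the matrix acts as $\mathcal A_f+O(\delta)$ and as $\delta^2(\mathcal A_s+O(\delta^2))$. After shrinking the complex domain, each oscillator has distinct eigenvalues and bounded periodic eigenvectors. Its spectral projections carry these over to small $\delta$.

This yields a matrix $\mathcal P$ that depends on $\vartheta$ only through the background. The eigenvalues are of order $\pm in^3$ and $\pm in$. For real arguments they are purely imaginary, because they are separated and the spectrum is symmetric about the imaginary axis. Tensor modes, and scalar modes with dust, have only a fast block. So Lemma \ref{L2} applies for $n\ge n_0$, with $\varrho=cn$ and $|\theta_j|\le Cn^3$.

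\subsection{Measure of the Resonant Amplitudes}

Let $\mathcal B_n\subset[0,\xi_1]$ be the set where (\ref{sep}) fails. It is covered by $O(n^3)$ sets of the form $\{|f|<e^{-cn}\}$, where $f=\theta_j-\theta_l-2\pi m$ with $m\in\mathbb Z$. Each $f$ is holomorphic on $\mathcal U$ with $|f|\le Cn^3$. At $\xi=0$ the system has constant coefficients, so Lemma \ref{L1} gives $|f(0)|\ge cn^{-10}$.

We use Cartan's estimate \cite[Lecture 11]{Lev}. Let $f$ be holomorphic with $|f|\le f_{\max}$ in the disc $|\xi-\xi'|\le2er_0$. Then
\begin{equation}\label{cartan}
\log\frac{|f(\xi)|}{|f(\xi')|}\ge-\log\frac{C}{\eta}\;\log\frac{f_{\max}}{|f(\xi')|}
\end{equation}
for $|\xi-\xi'|\le r_0$, outside discs whose radii add up to at most $\eta r_0$. Here $C$ is an absolute constant.

Fix a small $r_0$ and first take $\eta=1/8$. If $|f(\xi')|$ is at least an inverse power of $n$, the same is true at some point of $[\xi'+r_0/2,\xi'+r_0]$. Starting from $\xi'=0$, we cover $[0,\xi_1]$ by a bounded number of discs with $|f|\ge n^{-C}$ at their centers. Now apply (\ref{cartan}) in each disc with $\eta=\exp(-c'n/\log n)$ and $c'$ small. We obtain
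\begin{equation}\label{meas}
\mathrm{meas}\,\mathcal B_n\le C\exp(-cn/\log n).
\end{equation}
This is summable, so (a) follows from the Borel-Cantelli lemma.

For (b), consider first the finitely many $n<n_0$. By Lemma \ref{L1} and (H3), their multipliers at $\xi=0$ are distinct points of the unit circle. The spectrum of a real symplectic matrix is symmetric under inversion in that circle. So the multipliers remain simple and on the circle for all small $\xi$.

For $n\ge n_0$, Cauchy's estimate gives $|f(\xi)-f(0)|\le Cn^3\xi$. Therefore $\mathcal B_n$ meets $[0,\xi_0]$ only if $cn^{-10}\le e^{-cn}+Cn^3\xi_0$. For $n_0$ large this requires $n\ge c\,\xi_0^{-1/13}$. Summing (\ref{meas}) over these $n$ proves (b).

\subsection{Density of the Unstable Amplitudes}

In the time $d\tau=dt/a^3$, the tensor equation is
\begin{equation}
-h_{\tau\tau}-\big(g_1q^2a^2+q\Phi_Ra^4\big)h=E_nh,\qquad E_n=g_2q^2(q+1).
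\end{equation}
The potential is even about the bounce, and its half-period is $\tau_0(\xi)=\frac12\oint dt/a^3$. Let $E^D_j$ ($j\ge1$) and $E^N_j$ ($j\ge0$) be the Dirichlet and Neumann eigenvalues on $[0,\tau_0]$. For $j\ge1$, a solution grows exponentially whenever $E_n$ lies strictly between $E^D_j$ and $E^N_j$ \cite{MW}. These eigenvalues are simple, hence analytic in $(\xi,g_1)$. By the min-max principle, both equal $(j\pi/\tau_0)^2+O(n^4)$.

We first show that the relevant gaps are open. Fix $n$, $j$ and one amplitude $\xi>0$, and let $g_1\to+\infty$. The potential forms a deep non-degenerate well at the turnaround. By the harmonic approximation \cite{Sim}, $E^N_j$ and $E^D_j$ lie above its bottom by amounts asymptotic to $4j+1$ and $4j-1$ times a common multiple of $\sqrt{g_1}$. So $E^N_j-E^D_j$ is not identically zero.

Hence, for all $g_1$ outside a countable set, each of these differences has only countably many zeros in $\xi>0$. Each zero excludes one value of $g_2$. For almost all couplings, therefore, $E^N_j=E^D_j=E_n$ never occurs with $\xi>0$.

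Now take any open interval of positive amplitudes. Since $\tau_0$ is analytic and non-constant, the interval contains points $\xi',\xi''$ with $\tau_0(\xi')<\tau_0(\xi'')$. For large $n$, let $j$ be the integer nearest to $\sqrt{E_n}\,[\tau_0(\xi')+\tau_0(\xi'')]/2\pi$. Then $(j\pi/\tau_0)^2-E_n$ is at least $cn^6$ at $\xi'$ and at most $-cn^6$ at $\xi''$. So $E_n$ is below both eigenvalues at $\xi'$ and above both at $\xi''$.

If $E_n$ were never strictly between them, connectedness would give a point where all three coincide. This has been excluded. So the interval contains an open set of unstable amplitudes. This proves (c) and completes the proof of Theorem \ref{T2}. \qed

\subsection{Cycles of Large Amplitude}

For dust, the restriction to small amplitude in Theorem \ref{T2}(b) can be traded for large couplings.

\begin{proposition}\label{P2}
Fix $g_1$ and any dust cycle on which $D>2/3$, and let $g_2=g_3=g^2$. For large $g_0$, the values $g\ge g_0$ for which the cycle is not uniformly stable have measure at most $Ce^{-cg_0}$.
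\end{proposition}

\begin{proof}
Rescale the coordinate by $(gn^3)^{1/2}$ and the momentum by $(gn^3)^{-1/2}$. For every $n\ge3$, the tensor and scalar Hamiltonians become $gn^3$ times a positive oscillator independent of $g$, with relative error $O(1/gn)$. These estimates also hold for complex $g$ in the discs $|g-g'|<g'/10$, with $g'$ real and large.

Apply Lemma \ref{L2} with $g$ as the parameter and $\varrho=cg'n^3$. It gives $\theta_1-\theta_2=gn^3\bar\theta_n+O(n^2)$, where $c\le\bar\theta_n\le C$. By Cauchy's estimate, the real part of this difference has a $g$-derivative of order $n^3$. So within a unit interval at $g'$, condition (\ref{sep}) fails on a set of measure $O(e^{-cg'n^3})$. We sum over $n$ and over the unit intervals beyond $g_0$.
\end{proof}

\section{Stable Bounces and the Energy Conditions}

All the cycles above have $\rho>0$ and $0\le p\le\rho$. The matter therefore obeys the null, weak, strong and dominant energy conditions at all times. We check that the hypotheses can be met in the logarithmic corrected HL model, taking $\nu=1$ and $\lambda=4/3$.

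\subsection{Case I: Radiation}

Choose $\Lambda=1/2$, $\alpha'=2$ and $\beta'=-3/2$, in agreement with (\ref{window}). Then
\[
\E_Y=1+2X+\tfrac32X^2,\qquad \mu=\frac z2+\frac1z-\frac1{4z^2},\qquad Q=\tfrac12(z-1)(z^2+z-1).
\]
There is a regular center at $z_*=1$, where
\[
\E_Y=\tfrac92,\qquad \E_z=\tfrac52,\qquad \E_{zz}=3,\qquad \Omega^2=\tfrac29,\qquad \omega_d^2=\tfrac49 .
\]
Condition (H1) holds on every cycle because $D\ge1$. Condition (H2) reads $g_1,g_2>0$ and $g_3>15/256$. Condition (H3) holds because $2\omega_d/\Omega=2\sqrt2$.

The cycles fill a loop homoclinic to the saddle at $z=(\sqrt5-1)/2$. Thus $\oint dt/a^3$ is unbounded, and so is not constant. All parts of Theorems \ref{T1} and \ref{T2} apply.

\subsection{Case II: Dust}

Choose $\alpha'=1/\Lambda$ and $\beta'=-3$, so that $D\ge1$ and
\[
\mu=z^{3/2}+z^{-1/2}-\tfrac12\Lambda z^{-3/2}.
\]
For small $\Lambda$ there is a regular center near $z=1/\sqrt3$. There is also a maximum of $\mu$ near $z=3\Lambda/2$, with height of order $\Lambda^{-1/2}$. The largest cycles therefore have $a_{\max}/a_{\min}$ of order $\Lambda^{-2/3}$. By Proposition \ref{P2}, uniformly stable cycles exist with an arbitrarily large ratio of the two radii.

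\section{Discussions and Concluding Remarks}

We have replaced the case-by-case search for bounces and centers in \cite{BD} by a criterion valid for every analytic entropy. It gives the exact range (\ref{window}) for the logarithmic model with radiation. It also rules out closed bounces of positive density in the power law HL model.

We have then shown that a regular center survives the removal of isotropy. In the nonlinear Bianchi IX dynamics it is stable for all time under axisymmetric perturbations, and most nearby triaxial universes bounce forever. In the linear theory, a set of cycles of almost full measure near the center is stable against every harmonic, including the dipole. When $\oint dt/a^3$ varies with the amplitude, this set contains no interval. A statement in terms of measure is then the strongest one available.

These results have definite limits. Theorems \ref{T1} and \ref{T2} concern the action (\ref{act}), which is one completion of the thermodynamic equations among many. It is an effective action, and we make no claim about its renormalizability. Theorem \ref{T2} needs the term $\nabla_iR\nabla^iR$, which lies outside detailed balance. The whole analysis is classical. Nonlinear stability without symmetry remains open, as does the fate over infinite time of the triaxial solutions lying between the invariant tori.

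\end{document}
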